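\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Classification of Exact Temporal Moment Laws\\ in 1-Dim Chaotic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The temporal mean and variance of the logistic map obey an exact quadratic relation, Bartlett's law, and the temporal mean of the Ricker model is constant. We determine all exact relations among temporal moments, of every order, for chaotic polynomial maps and for the Hassell and Ricker models. The main tool is a rigidity theorem: if a rational observable has the same average on the cycles of a single horseshoe of a rational map $f$, then it is a constant plus $v\circ f-v$ with $v$ rational. It follows that a polynomial map of degree $d$ has exactly $\lfloor k/d\rfloor$ laws among its first $k$ moments. We also list the rational maps that obey Bartlett's law; apart from maps with a neutral fixed point, they are the quadratic polynomials. A second argument shows that the Hassell model has no moment law at any chaotic parameter, and that the Ricker model has only its constant mean. Under a standard statistical hypothesis, these results give the limits of the regression slope and of the correlation that are used to measure temporal Taylor's law.
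\end{abstract}

\section{Introduction}

We ask when the mean $M$ and the variance $V$ of a chaotic time series can be tied by an exact relation. The question comes from Taylor's law (TL), the empirical rule $V=\alpha M^\beta$ for population abundances \cite{Taylor}. One speaks of spatial TL (STL) when the moments are taken across populations, and of temporal TL (TTL) when they are taken along a trajectory.

Cohen and Xu \cite{CohenXu} traced STL under independent sampling to the skewness of the sampled distribution. Kojima, Mitsui and Ikegami \cite{KMI} compared STL with TTL in four one-dimensional (1-D) maps and expressed the difference through correlation functions. For quadratic maps and the tent map they derived a quadratic relation between $M$ and $V$, an instance of Bartlett's law \cite{Bartlett}. For the Ricker model they showed that $M$ equals $1$ up to a boundary term. The Hassell model was treated numerically, by shuffling pieces of trajectories. Their work does not decide which other maps have such laws, whether these models have further laws, or whether the strong correlation seen in the Hassell model hides an exact one.

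Since Liv\v{s}ic \cite{Livsic}, identities among time averages have been understood as coboundary equations. Kryzhevich, Zhang and Chmara \cite{KZC} used this to construct maps whose cycles all have the same mean. Gao and Shen \cite{GS} proved a rigidity theorem for analytic expanding circle maps by comparing sums along backward orbits. Gao and Gao \cite{GG} showed that, for linear expanding circle maps, an analytic function that is a H\"older coboundary on an invariant compact set of positive entropy is an analytic coboundary on the circle. He \cite{He} extended holomorphic solutions of a twisted coboundary equation from a neighbourhood of the whole Julia set of a hyperbolic polynomial. These rigidity results do not cover population maps, which have a critical point and whose real cycles are in general a small part of the complex ones.

In this paper we prove converses to the identities of \cite{KMI}, for moments of all orders. The hypothesis concerns only one horseshoe, however small, and nothing is assumed about critical orbits. Theorem~\ref{th:rat} treats all real rational maps. Theorem~\ref{th:pop} treats the Hassell model, with any real exponent, and the Ricker model. Theorem~\ref{th:stat} draws the consequences for the regression of $V$ on $M$. Proofs are given in the Appendix.

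\section{Exact laws in 1-D chaotic maps}

We consider $x_{n+1}=f(x_n)$, where $f$ is a real rational function, such as the logistic map
\begin{equation}
f(x)=rx(1-x),
\end{equation}
or one of the Hassell and Ricker models on $(0,\infty)$, with positive real parameters:
\begin{align}
f(x)&=\frac{\lambda x}{(1+\kappa x)^\nu},\label{eq:H}\\
f(x)&=x\exp\{r(1-x)\}.\label{eq:R}
\end{align}
For a trajectory of length $T$ we put $M=T^{-1}\sum_{n=1}^T x_n$ and $V=T^{-1}\sum_{n=1}^T(x_n-M)^2$. For a cycle, $T$ is its period.

By chaos we mean the presence of a \emph{horseshoe}. This consists of a compact interval $J$ and two inverse branches $h_0,h_1$ of the same iterate $f^p$, analytic near $J$, such that
\[
h_i(J)\subset\operatorname{int}J,\qquad h_0(J)\cap h_1(J)=\emptyset,\qquad |h_i'|<1\ \text{ on }J.
\]
The intervals $f^j(h_i(J))$, $0\le j\le p$, must lie where $f$ and the observable under study are finite and analytic. Analytic interval maps of positive topological entropy have horseshoes \cite{KM}.

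Every finite composition of $h_0$ and $h_1$ has one fixed point in $J$. The $f$-orbits of these points are the \emph{cycles of the horseshoe}. An observable $\varphi$ is \emph{conserved} if it has the same average on all these cycles. We write $\ell_k$ for the dimension of the space of conserved polynomials of degree at most $k$, modulo constants. The identities of \cite{KMI} give $\ell_2\ge1$ for the logistic map and $\ell_1=1$ for the Ricker model.

\section{The Origins of Exact Laws}

\subsection{Spatial ensemble}

Suppose that $N$ values are drawn independently from a compactly supported stationary distribution with mean $m$. To leading order, the covariance matrix of $(M,V)$ is $1/N$ times that of $(x,(x-m)^2)$. The latter is nonsingular as soon as the support has three points. Spatial ensembles therefore show a regression slope \cite{CohenXu}, but no exact law.

\subsection{Temporal ensemble}

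\subsubsection{Laws and conserved observables}

The first observation reduces arbitrary relations among moments to linear ones.

\begin{proposition}\label{pr:convex}
Let $K_k\subset\R^k$ be the closure of the set of averages of $(x,x^2,\dots,x^k)$ over the cycles of a horseshoe. Then $K_k$ is convex, and its dimension is $k-\ell_k$.
\end{proposition}

Suppose that the points $(M,V)$ of all cycles lie in a closed set with empty interior, such as the graph of a continuous function. Then $K_2$, which has coordinates $(M,V+M^2)$, lies in a line. So either $M$ is constant, or
\begin{equation}\label{eq:B}
V=A+BM-M^2
\end{equation}
for constants $A,B$. We call Eq.~\eqref{eq:B} Bartlett's law, allowing an intercept. For $\alpha>0$ the function $\alpha M^\beta+M^2$ is not affine on any interval. Hence a power law is never exact over a range of positive means. It remains to find the conserved polynomials.

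\subsubsection{Logistic map and rational maps}

\begin{theorem}\label{th:rat}
Let $f$ and $\varphi$ be real rational functions, and fix a horseshoe of $f$. Then $\varphi$ is conserved, with average $c$, if and only if
\begin{equation}\label{eq:cob}
\varphi-c=v\circ f-v
\end{equation}
for a real rational function $v$.
\end{theorem}

In particular, a law that holds on one horseshoe holds on all of them. Counting poles in Eq.~\eqref{eq:cob} gives the following classification.

\begin{corollary}\label{co:list}
Let $f$ be a real rational map of degree $d$ with a horseshoe.
\begin{enumerate}
\item[(a)] If $f$ is a polynomial, the conserved polynomials are exactly the functions $c+v\circ f-v$ with $v$ a polynomial. Thus $\ell_k=\lfloor k/d\rfloor$.
\item[(b)] If $f$ is not a polynomial, and no real or complex cycle has a root of unity as its multiplier, then $\ell_k=0$ for all $k$.
\item[(c)] Bartlett's law holds if and only if $f$ is a quadratic polynomial or, after a real affine change of variable, one of
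\[
\frac{x}{1+xQ(x)},\qquad \frac{x}{1+a_2x^2},\qquad \frac{x}{-1+a_1x+a_2x^2},\qquad \frac{x-x^2}{1+x-x^2},
\]
where $Q$ is a polynomial of degree $2$ and $a_2\neq0$.
\end{enumerate}
\end{corollary}

Each map displayed in (c) has multiplier $\pm1$ at the fixed point $0$. We do not claim that all of them have horseshoes. Among chaotic rational maps without a neutral fixed point, Bartlett's law thus characterizes the quadratic polynomials. For a chaotic polynomial of degree at least $3$, the closure of the points $(M,V)$ contains an open set.

\subsubsection{Hassell model and Ricker model}

The Ricker model is not rational, and the Hassell model with non-integer $\nu$ is not even single-valued in the complex plane. We treat them by another method, which allows non-integer moments as well.

\begin{theorem}\label{th:pop}
Let $\varphi(x)=c_0+\sum_j c_jx^{s_j}$ be a finite sum with real coefficients and real exponents $s_j>0$.
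\begin{enumerate}
\item[(a)] On any horseshoe of the Hassell model, $\varphi$ is conserved only if it is constant.
\item[(b)] On any horseshoe of the Ricker model, $\varphi$ is conserved if and only if it is affine.
\end{enumerate}
Thus, for every $k\ge1$, $\ell_k=0$ for the Hassell model and $\ell_k=1$ for the Ricker model.
\end{theorem}

The substitution $y=x^\theta$, $\theta>0$, turns $\lambda x/(1+\kappa x^\theta)^\nu$ into a Hassell model and $x\exp\{r(1-x^\theta)\}$ into a Ricker model. So the first family, which includes the Maynard Smith--Slatkin model, has no moment law. The second, the $\theta$-Ricker model, obeys Bartlett's law exactly when $\theta=2$, and then $V=1-M^2$.

\subsubsection{Regression slope and correlation}

In \cite{KMI}, TTL is measured by $b_T=\cov(M,V)/\var(M)$ over random initial states. We also consider the correlation coefficient $\rho_T$ of $M$ and $V$. We use the usual hypothesis of a Young tower with exponential tails \cite{Young}.

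\medskip\noindent\textbf{(H)} The map $f$ preserves a compact interval $I$, with $I\subset(0,\infty)$ for Eqs.~\eqref{eq:H} and \eqref{eq:R}. There are an interval $J\subset I$ and inverse branches $\eta_j:J\to J$ of iterates $f^{R_j}$, analytic near $J$, whose images partition $J$ up to a null set. They satisfy $|\eta_j'|\le\vartheta<1$, their compositions have uniformly bounded distortion, and $|(f^l\circ\eta_j)'|\le C$ for $0\le l\le R_j$. The sum $\sum_{R_j>n}|\eta_j(J)|$ decays exponentially in $n$. The associated absolutely continuous invariant probability measure $\mu$ is mixing.

\medskip
Such towers exist for Collet--Eckmann unimodal maps with negative Schwarzian derivative \cite{BLS}. In a nontrivial analytic family of such unimodal maps, almost every parameter without an attracting cycle is Collet--Eckmann \cite{AM}.

Let $x_1$ have distribution $\mu$, let $m=E[x_1]$, and regard $(x_n)$ as a two-sided stationary sequence. The Green--Kubo matrix of observables $\varphi_1,\dots,\varphi_k$ has entries $\sum_{\tau\in\mathbb Z}\cov(\varphi_i(x_0),\varphi_j(x_\tau))$. Let $\Sigma$ be this matrix for the pair $(x,(x-m)^2)$. Its entries are the correlation sums that appear in \cite{KMI}.

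\begin{theorem}\label{th:stat}
Let $f$ be a polynomial map, a Hassell model or a Ricker model, and assume \emph{(H)}. For every $k$, the Green--Kubo matrix of $(x,\dots,x^k)$ has rank $k-\ell_k$. As $T\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] For the Hassell model and for polynomials of degree at least $3$, $\Sigma$ is positive definite, and
\[
b_T\to\frac{\Sigma_{12}}{\Sigma_{11}},\qquad \rho_T^2\to\frac{\Sigma_{12}^2}{\Sigma_{11}\Sigma_{22}}<1 .
\]
\item[(b)] For the logistic map, $\Sigma_{11}>0$ and $b_T\to1-1/r-2m$. The residual variance of the regression is $O(T^{-2})$.
\item[(c)] For the Ricker model, $\Sigma_{22}>0$. With $\sigma^2=\var(\log x_0)$ and $\Gamma(\tau)=\cov(\log x_0,(x_\tau-1)^2)$,
\[
T^2\var(M)\to\frac{2\sigma^2}{r^2},\qquad
b_T\to b_\infty=\frac{r}{2\sigma^2}\Big(\sum_{\tau\ge0}\Gamma(\tau)-\sum_{\tau<0}\Gamma(\tau)\Big),\qquad
T\rho_T^2\to\frac{2\sigma^2b_\infty^2}{r^2\Sigma_{22}} .
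\]
\end{enumerate}
\end{theorem}

The results are collected in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\hline
Model & $\ell_k$ & Law for $(M,V)$ & Order of $\var(M)$ & $\lim\rho_T^2$\\
\hline
Logistic & $\lfloor k/2\rfloor$ & Bartlett & $1/T$ & $1$, if $\lim b_T\ne0$\\
Polynomial, $d\ge3$ & $\lfloor k/d\rfloor$ & none & $1/T$ & less than $1$\\
Hassell & $0$ & none & $1/T$ & less than $1$\\
Ricker & $1$ & $M=1$ & $1/T^2$ & $0$\\
\hline
\end{tabular}
\caption{Exact temporal laws. The columns for $\ell_k$ and the law hold on every horseshoe. The last two columns assume (H).}
\label{tab}
\end{table}

\section{Discussion and Conclusion}

We have shown that the identities found in \cite{KMI} are the only exact mean--variance laws of the logistic, Hassell and Ricker models, and we have found all the laws of higher order. For rational maps, every law has the telescoping form of Eq.~\eqref{eq:cob}.

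For the Hassell model, the values tabulated in \cite{KMI} give $\rho_T^2=b_T^2\var(M)/\var(V)\approx0.98$. By Theorem~\ref{th:stat}, under (H) the gap from $1$ does not close as the trajectories grow longer. The model does conserve an observable outside the class of Theorem~\ref{th:pop}, because
\[
\nu\log(1+\kappa x)-\log\lambda=\log x-\log f(x).
\]
Heuristically, the high correlation reflects how well this logarithm is fitted by a quadratic on the attractor. For the Ricker model, the correlation tends to zero although the slope has a finite limit. We have not verified (H) at the particular parameter values simulated in \cite{KMI}; Theorems~\ref{th:rat} and \ref{th:pop} do not need it.

Some restriction on the form of the map is necessary. The tent map, which is not analytic, also obeys Bartlett's law \cite{KMI}. Our proofs use one complex variable in an essential way, and the classification in higher dimensions remains open.

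\appendix
\section{Appendix}

\subsection{Convexity and a local solution}

\begin{proof}[Proof of Proposition~\ref{pr:convex}]
Let $h,\tilde h$ be compositions of $h_0,h_1$, and let $S,\tilde S$ be the sums of $(x,\dots,x^k)$ along their cycles. The branches contract uniformly, so the sum along the cycle of $h^n\circ\tilde h^{\tilde n}$ is $nS+\tilde n\tilde S+O(1)$. Letting $n,\tilde n\to\infty$ in any fixed ratio, we see that $K_k$ contains the segment between the two averages. Hence $K_k$ is convex. The linear forms that are constant on $K_k$ are the conserved polynomials without constant term, which gives the dimension.
\end{proof}

Now let $\varphi$ be conserved, and subtract a constant so that its average is $0$. Put
\[
G=f^p,\qquad \Phi=\sum_{j=0}^{p-1}\varphi\circ f^j,
\]
and let $q$ be the fixed point of $h_0$. Since $\Phi(q)=0$, the series
\begin{equation}\label{eq:u}
u(x)=\sum_{n\ge1}\Phi(h_0^n(x))
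\end{equation}
converges geometrically on a complex neighbourhood of $J$. The next lemma is an analytic form of Liv\v{s}ic's argument.

\begin{lemma}\label{le:local}
Near $J$ we have $u=\Phi\circ h_i+u\circ h_i$ for both $i=0$ and $i=1$.
\end{lemma}

\begin{proof}
The case $i=0$ follows from Eq.~\eqref{eq:u}. For $h=h_{i_n}\circ\dots\circ h_{i_1}$, put $\Phi_h=\sum_{l=1}^n\Phi\circ h_{i_l}\circ\dots\circ h_{i_1}$. The fixed point $z_N$ of $h_0^N\circ h$ satisfies
\[
\Phi_h(z_N)+\sum_{j=1}^N\Phi(h_0^j(h(z_N)))=0.
\]
As $N\to\infty$ we have $z_N\to q$, and dominated convergence gives $\Phi_h(q)+u(h(q))=0$. Apply this to $h$ and to $h_1\circ h$, and subtract. We obtain the identity for $i=1$ at $x=h(q)$. There are infinitely many such points in $J$, so the identity holds near $J$.
\end{proof}

\subsection{Rigidity of rational maps}

We prove Theorem~\ref{th:rat}. If Eq.~\eqref{eq:cob} holds, a pole of $v$ at $x\in J$ would give poles at all the infinitely many points $h(x)$. So $v$ is finite on the cycles, and the sums telescope.

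For the converse, we take $c=0$ and study the Riemann surface of $u$. Globalizing local dynamical data through linearizing maps and Riemann surfaces is an idea from \cite{BE,Inou}. We use one deep result.

\medskip\noindent\textbf{Eremenko's theorem} (\cite{Er}; reproved in \cite{BE}). \emph{Let $g,G$ be rational maps of degree at least $2$, and let $E$ be the exceptional set of $g$. Let $X$ be meromorphic on $\widehat\C\setminus E$, with $X\circ g=G\circ X$. If $X$ is not rational, then $G$ is a Latt\`es map.}

\medskip\noindent\emph{Step 1: linearization.}
Let $\Lambda=G'(q)$, so $|\Lambda|>1$. Let $L$ be the meromorphic function on $\C$ with $L(0)=q$, $L'(0)=1$ and $L(\Lambda z)=G(L(z))$. By Lemma~\ref{le:local}, the germ $U=u\circ L$ at $0$ satisfies
\begin{equation}\label{eq:U}
U(\Lambda z)=U(z)+\Phi(L(z)).
\end{equation}
This equation extends $U$ meromorphically to $\C$. Near $J$, define
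\[
\zeta_0=\Lambda^nL^{-1}\circ h_0^n,\qquad \zeta_1=\Lambda\,\zeta_0\circ h_1,
\]
where $n$ is large and $L^{-1}$ is the local inverse at $q$. Lemma~\ref{le:local} and Eq.~\eqref{eq:U} give
\begin{equation}\label{eq:zeta}
L\circ\zeta_i=\mathrm{id},\qquad U\circ\zeta_i=u\qquad(i=0,1).
\end{equation}
We have $\zeta_0(q)=0$. Also $\zeta_1(q)\ne0$, because $h_1(q)\ne q$.

\medskip\noindent\emph{Step 2: the surface.}
Let $S$ be the Riemann surface of the complete analytic continuation of $u$, with poles and algebraic branch points included. It carries two meromorphic functions, the projection $X$ and the value $Y$. The points where $X$ is unramified are the meromorphic germs obtained from $u$ by continuation.

We recall the basic property of $S$. Let $P,Q$ be meromorphic on a connected Riemann surface, with $P$ nonconstant, and suppose that one germ $Q\circ P^{-1}$ is a germ of $u$. Then $(P,Q)$ factors through $(X,Y)$ by a unique holomorphic map into $S$. Off the critical points of $P$, this map sends a point to its germ $Q\circ P^{-1}$.

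Applied to $(L,U)$, this gives a nonconstant map $\pi:\C\to S$. By uniformization, $S$ is a sphere, a torus, $\C$ or $\C^*$. Let $\overline S$ be its compactification. Applied to $(G\circ X,\,Y+\Phi\circ X)$, it gives $g:S\to S$ with
\begin{equation}\label{eq:g}
X\circ g=G\circ X,\qquad Y\circ g=Y+\Phi\circ X.
\end{equation}
By Lemma~\ref{le:local}, $g$ sends the germs of $u$ at $h_0(x)$ and at $h_1(x)$ to the germ at $x$. So $g$ is not injective.

Suppose that $x$ is neither a critical value of $X$ nor a critical point of $G$; this excludes countably many points. Then $g$ sends a germ $w$ at $x$ to the germ $(w+\Phi)\circ G^{-1}$ at $G(x)$, from which $w$ can be recovered. Hence
\begin{equation}\label{eq:inj}
g\ \text{is injective on the fibre }X^{-1}(x).
\end{equation}
It follows that all but countably many points of $S$ have at most $\deg G$ preimages under $g$. By Picard's theorem, $g$ has no essential singularity at a puncture. So $g$ extends to $\overline S$, with degree at least $2$. The punctures form a finite backward invariant set. They are therefore exceptional points of $g$, and superattracting fixed points of $g^2$.

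\medskip\noindent\emph{Step 3: $X$ is meromorphic on $\overline S$.}
If $S$ is compact, there is nothing to prove. If $S$ is not compact and $G$ is not a Latt\`es map, Eremenko's theorem applies. It remains to show that $S$ is compact when $G$ is a Latt\`es map.

In that case $G\circ\Theta=\Theta\circ\mathcal A$, where $\mathcal A$ is affine and $\Theta:\C\to\widehat\C$ is the quotient map of a group $\mathcal G$ generated by a lattice $\mathcal L$ of translations and a rotation of finite order \cite{Milnor}. The ramification index $e(x)$ of $\Theta$ over $x$ satisfies $e(G(x))=e(x)\deg_xG$, and it exceeds $1$ at only finitely many points. The infinitely many points $h(q)$ all have index $e(q)$, so $e(q)=1$. Move the origin to a point over $q$, rescale, and compose $\mathcal A$ with an element of $\mathcal G$ so that it fixes the origin. Then $\Theta=L$ and $\mathcal A(z)=\Lambda z$. In particular, $\Lambda\mathcal L\subset\mathcal L$.

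By Eq.~\eqref{eq:zeta}, the germ $\zeta_1\circ L$ at $0$ preserves both $L$ and $U$. It is therefore an element $\gamma(z)=\varepsilon z+\delta$ of $\mathcal G$, with $\delta=\zeta_1(q)\neq0$ and $U\circ\gamma=U$. By Eq.~\eqref{eq:U}, the map $\Lambda\gamma(z/\Lambda)=\varepsilon z+\Lambda\delta$ also preserves $U$. So $U$ has the nonzero period $\omega=(\Lambda-1)\delta$.

For $\tau\in\mathcal L$, put $D_\tau(z)=U(z+\tau)-U(z)$. Eq.~\eqref{eq:U} gives
\[
D_\tau(z)=D_{\Lambda^n\tau}(\Lambda^nz).
\]
Thus $D_\tau$ has the periods $\omega/\Lambda^n$ for all $n$, and is constant. These constants are additive in $\tau$ and satisfy $D_{\Lambda\tau}=D_\tau$. They vanish on the finite-index subgroup $(\Lambda-1)\mathcal L$, and hence on $\mathcal L$. So $L$ and $U$ are both $\mathcal L$-periodic. Then $\pi$ factors through a torus, and $S$ is compact.

\medskip\noindent\emph{Step 4: $Y$ is meromorphic on $\overline S$.}
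At a puncture, take a B\"ottcher coordinate $w$ in which $g^2$ is $w\mapsto w^D$, with $D\ge2$. By Eq.~\eqref{eq:g} and Step 3,
\[
Y(w^D)=Y(w)+\Psi(w)
\]
with $\Psi$ meromorphic at $0$. In a small punctured disc $\Psi$ has no poles, so $w$ is a pole of $Y$ if and only if $w^D$ is. A pole $w_0$ would then give poles at all $\xi w_0$ with $\xi^{D^n}=1$, which is impossible since poles are isolated.

Hence $Y=\sum_jy_jw^j$ in this disc. Comparing coefficients gives $y_j=y_{Dj}=y_{D^2j}=\cdots$ for all sufficiently negative $j$. Since $y_j\to0$ as $j\to-\infty$, these coefficients vanish.

\medskip\noindent\emph{Step 5: averaging.}
Now $X$ has finite degree. Let $v(x)$ be the average of $Y$ over $X^{-1}(x)$, with multiplicities. This is a rational function. For generic $x$, Eq.~\eqref{eq:inj} shows that $g$ is a bijection from $X^{-1}(x)$ onto $X^{-1}(G(x))$. Averaging Eq.~\eqref{eq:g} gives $v\circ G-v=\Phi$.

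The rational function $\psi=\varphi-(v\circ f-v)$ then satisfies $\sum_{j<p}\psi\circ f^j=0$. Composing with $f$ and subtracting gives $\psi\circ G=\psi$. As $\deg G\ge2$, the function $\psi$ is constant, and so it is zero. Finally, replacing $v(z)$ by $\frac12\big(v(z)+\overline{v(\bar z)}\big)$ makes $v$ real. \qed

\subsection{Bartlett's law of rational maps}

We prove Corollary~\ref{co:list}. Let $\varphi$ be a nonconstant polynomial satisfying Eq.~\eqref{eq:cob}. Let $n=\deg v\ge1$, and let $j\ge0$ be the order of the pole of $v$ at $\infty$. The functions $v\circ f$ and $v$ have the same finite poles, with the same orders. Since $v\circ f$ has $dn$ poles in all, its order at $\infty$ is $dn-(n-j)>j$. Hence
\begin{equation}\label{eq:deg}
\deg\varphi=j+(d-1)n .
\end{equation}

(a) If $f$ is a polynomial, the order of $v\circ f$ at $\infty$ is $dj$. So $n=j$, the function $v$ is a polynomial, and $\deg\varphi=dn$. The polynomials $f(x)^i-x^i$, $1\le i\le k/d$, have distinct degrees, and so form the required basis.

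(b) Suppose first that $j=0$. Then $f$ maps the finite set of poles of $v$ into itself, so there is a cycle of finite poles. Let $z$ be a point of it, with period $l$. The function $v\circ f^l-v$ is holomorphic at $z$. Comparing leading terms shows that $(f^l)'(z)$ is a root of unity, which is excluded.

Suppose next that $j>0$. Then the set of poles is backward invariant, so $\infty$ is an exceptional point. As $f$ is not a polynomial, $f(x)=z+C(x-z)^{-d}$ with $z$ real. All finite periodic points other than $z$ then have the same distance from $z$. Only finitely many are real, so there is no horseshoe.

(c) Bartlett's law says that a polynomial of degree $2$ is conserved. By Eq.~\eqref{eq:deg}, the triple $(j,d,n)$ is $(1,2,1)$, $(0,3,1)$ or $(0,2,2)$.

In the first case $v$ is affine, and $f$ is a quadratic polynomial. In the second, we move the pole of $v$ to $0$ and obtain $1/f=1/x+Q(x)$.

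In the third case, the pole divisor $\mathcal P$ of $v$ satisfies $f^*\mathcal P=\mathcal P+2[\infty]$. If $v$ has a double pole, move it to $0$. Then $f=x/(a_0+a_1x+a_2x^2)$ with $a_0a_2\ne0$, and $v$ is $x^{-2}+Bx^{-1}$ up to scaling and an additive constant. The pole of $v\circ f-v$ at $0$ cancels if and only if
\[
a_0^2=1,\qquad 2a_0a_1+B(a_0-1)=0.
\]
So either $a_0=1$ and $a_1=0$, or $a_0=-1$ and $B=-a_1$.

If $v$ has two simple poles, one of them is $f(\infty)$, so both are real. Place $f(\infty)$ at $1$ and the other pole at $0$. Then $f^*[1]=2[\infty]$ and $f^*[0]=[0]+[1]$, so $f=(x^2-x)/(x^2-x+a)$ for some $a\neq0$. Cancellation of the pole at $0$ requires $f'(0)=1$, that is, $a=-1$.

Conversely, $v\circ f-v$ is a polynomial of degree $2$ for the four displayed maps, with $v$ equal to $1/x$, $1/x^2$, $1/x^2-a_1/x$ and $1/x-1/(x-1)$, respectively. For a quadratic polynomial, take $v=x$. \qed

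\subsection{Moment laws of the Hassell and Ricker models}

We prove Theorem~\ref{th:pop}. Affine functions are conserved in the Ricker model, because $r(1-x)=\log f(x)-\log x$. Now let $\varphi$ be nonconstant and conserved, with average $0$. Let $c_*x^s$ be its term of highest exponent.

We compare two sums along backward orbits, as in \cite{GS}. The inverse branches will turn out to preserve or exchange half-planes, the property that defines the Epstein class in one-dimensional dynamics. This lets us follow the two sums to a singularity.

In the Hassell model we rescale so that $\kappa=1$. A horseshoe requires $\lambda>1$, since otherwise $f(x)<x$. It also requires $\nu>2$. Indeed, the multiplier of a cycle is the product of the values of $xf'(x)/f(x)$ along it, and these lie in $(1-\nu,1)$. In both models $f$ has one critical point $x_c>0$, and $0<xf'(x)/f(x)<1$ on $(0,x_c)$.

\medskip\noindent\emph{Step 1: inverse branches.}
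With principal logarithms, let $F$ be
\[
\log\lambda+\Log x-\nu\Log(1+x)\qquad\text{or}\qquad \Log x+r(1-x),
\]
so that $F=\log f$ on $(0,\infty)$. In the Ricker model, $F'=1/x-r$ has negative imaginary part on the upper half-plane. In the Hassell model, the derivative of $F$ with respect to $\Log(1+x)$ is $1/x+1-\nu$, and this variable ranges over a strip. A holomorphic function on a convex domain whose derivative lies in an open half-plane bounded by a line through $0$ is injective. So $F$ is injective on the upper half-plane in both cases.

The positive axis is mapped twice onto the slit $(-\infty,F(x_c)]$. In the Hassell model, $(-1,0)$ and $(-\infty,-1)$ are mapped onto the lines $\Im w=\pi$ and $\Im w=(1-\nu)\pi$. In the Ricker model, $(-\infty,0)$ is mapped onto $\Im w=\pi$. At the remaining boundary points $F\to\infty$. The image of the upper half-plane is therefore
\[
\{(1-\nu)\pi<\Im w<\pi\}\setminus(-\infty,F(x_c)]\qquad\text{or}\qquad\{\Im w<\pi\}\setminus(-\infty,F(x_c)].
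\]

Define $g_0(y)=F^{-1}(\Log y)$ for $\Im y>0$ and $g_1(y)=F^{-1}(\Log y)$ for $\Im y<0$, and extend both by $g_i(\bar y)=\overline{g_i(y)}$. Across $(0,f(x_c))$ they continue the increasing and the decreasing real inverse branch of $f$, respectively. The map $g_0$ preserves each half-plane, $g_1$ exchanges them, and
\begin{equation}\label{eq:Fg}
F(g_i(y))=\Log y.
\end{equation}

Let $\mathbb H_\pm$ be the two open half-planes, each with its own copy of $(-\infty,0)$ attached. The functions $\varphi$, $g_0$ and $g_1$ extend continuously to $\mathbb H_\pm$. The map $g_0$ sends the negative axis into itself. The map $g_1$ sends it into an \emph{open} half-plane, because the line $\Im w=-\pi$ lies inside the image of $F$.

\medskip\noindent\emph{Step 2: two equal sums.}
Write $h_0=g_{a_p}\circ\dots\circ g_{a_1}$ and $h_1=g_{b_p}\circ\dots\circ g_{b_1}$, for distinct binary words $\mathbf a=a_1\cdots a_p$ and $\mathbf b=b_1\cdots b_p$. The word $\mathbf a$ contains a $1$, since no repelling cycle lies in $(0,x_c)$.

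Both $h_i$ map the slit plane $\C\setminus(\R\setminus\operatorname{int}J)$ holomorphically into itself. By the Schwarz lemma, $h_0^n\to q$ geometrically on compact subsets. So Eq.~\eqref{eq:u} defines $u$ on the whole slit plane, and Lemma~\ref{le:local} holds there. For finite words, define functions on the open half-planes by
\begin{equation}\label{eq:rec}
u_\emptyset=u,\qquad u_{i\mathbf w}(y)=\varphi(g_i(y))+u_{\mathbf w}(g_i(y)).
\end{equation}
Lemma~\ref{le:local} says that $u_{\mathbf a}=u_{\mathbf b}=u_\emptyset$.

From now on, $\mathbf w$ ranges over the finitely many suffixes of $\mathbf a$ and $\mathbf b$. Replacing $u_\emptyset$ by $u_{\mathbf a}$ whenever it occurs, we can iterate Eq.~\eqref{eq:rec} along the infinite word $\mathbf{waaa}\cdots$. This word contains a $1$, and the first $1$ takes the argument into an open half-plane. Hence every $u_{\mathbf w}$ extends continuously to $\mathbb H_\pm$.

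Cancel the common initial letters in $u_{\mathbf a}=u_{\mathbf b}$. The resulting identity holds on an open set, and so on a half-plane. By reflection and continuity, there are suffixes $0\mathbf w_0$ and $1\mathbf w_1$ with
\begin{equation}\label{eq:key}
u_{0\mathbf w_0}=u_{1\mathbf w_1}\quad\text{on }\mathbb H_\pm .
\end{equation}

\medskip\noindent\emph{Step 3: the Hassell model.}
By Eq.~\eqref{eq:Fg}, $x=g_i(y)$ satisfies $\lambda|x|\,|1+x|^{-\nu}=|y|$. As $y\to\infty$, this forces $x\to-1$. By Eq.~\eqref{eq:rec} and continuity at $-1$, every $u_{\mathbf w}$ is bounded near $\infty$.

As $y\to0$, the point $g_i(y)$ can accumulate only at $0$ or $\infty$. By connectedness, the limit is the same as along the positive axis. Therefore
\[
|g_0(y)|\sim|y|/\lambda,\qquad |g_1(y)|\sim(\lambda/|y|)^{1/(\nu-1)} .
\]
Suppose that $\mathbf{waaa}\cdots$ begins with exactly $n$ zeros. In Eq.~\eqref{eq:rec}, the first $n$ terms stay bounded as $y\to0$. The next term is $\varphi(g_1(g_0^n(y)))$, and the remainder is bounded. Thus
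\[
|u_{\mathbf w}(y)|\sim|c_*|\left(\lambda^{n+1}/|y|\right)^{s/(\nu-1)} .
\]
In Eq.~\eqref{eq:key}, the left side has $n\ge1$ and the right side has $n=0$. Since $\lambda>1$, this is a contradiction.

\medskip\noindent\emph{Step 4: the Ricker model.}
For $x=g_i(y)$, Eq.~\eqref{eq:Fg} reads
\[
\Arg x-r\Im x=\Arg y,\qquad \log|x|+r(1-\Re x)=\log|y| .
\]
So $|\Im x|\le2\pi/r$, and $\Re x\sim-r^{-1}\log|y|$ uniformly as $y\to\infty$.

Take $y\in\mathbb H_\pm$ with $\Re y\le-1$, and iterate Eq.~\eqref{eq:rec} until the argument has modulus at most a large constant $t_0$. The arguments keep real part at most $-1$. A step from $y$ contributes at most $C(\log|y|)^s$, and the next argument has modulus at most $C\log|y|$. For large $t_0$, the successive bounds decrease at least geometrically. The final argument lies in a fixed compact subset of $\mathbb H_\pm$. Hence
\begin{equation}\label{eq:tail}
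u_{\mathbf w}(y)=O\big((\log|y|)^s\big)\qquad(y\to\infty,\ \Re y\le-1).
\end{equation}

Now let $y\to-\infty$ along the upper side of the negative axis. Then $z_0=g_0(y)=te^{i\pi}$ with $t\to\infty$. The point $z_1=g_1(y)$ has $|z_1|\sim t$ and $\Arg z_1\to-\pi$. From $F(z_0)=F(z_1)$ we get
\[
r(z_1-z_0)=\Log z_1-\Log z_0\to-2\pi i .
\]
For each exponent $s_j$, it follows that
\[
z_0^{s_j}-z_1^{s_j}\sim
\begin{cases}
2i\sin(\pi s_j)\,t^{s_j},& s_j\notin\mathbb Z,\\[2pt]
(2\pi i/r)\,s_j\,(-t)^{s_j-1},& s_j\in\mathbb Z .
\end{cases}
\]
Distinct exponents give distinct powers of $t$, so the leading term cannot cancel. Unless $\varphi$ is affine, $|\varphi(z_0)-\varphi(z_1)|$ therefore grows as a positive power of $t$. On the other hand, Eqs.~\eqref{eq:key} and \eqref{eq:tail} give
\[
\varphi(z_0)-\varphi(z_1)=u_{\mathbf w_1}(z_1)-u_{\mathbf w_0}(z_0)=O\big((\log t)^s\big).
\]
So $\varphi$ is affine. \qed

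\subsection{Limits of the regression slope}

We prove Theorem~\ref{th:stat}. Under (H), Lipschitz observables have exponentially decaying correlations \cite{Young}. Their centred sums of length $T$ have fourth moments $O(T^2)$ \cite{MT}.

Choose two compositions of the $\eta_j$ with disjoint images in $\operatorname{int}J$. Suitable powers of them invert the same iterate of $f$, and so form a horseshoe. The next lemma is a known type of regularity statement (see \cite{Gou}); we include a short proof.

\begin{lemma}\label{le:var}
A polynomial $\varphi$ with zero Green--Kubo variance is conserved on this horseshoe.
\end{lemma}

\begin{proof}
Assume that $E[\varphi]=0$. By exponential decay of correlations, the sums $\sum_{n\le T}\varphi(x_n)$ are bounded in $L^2(\mu)$. Taking a weak limit of their Ces\`aro averages gives $\varphi=w\circ f-w$ with $w\in L^2(\mu)$. The density of $\mu$ is bounded below on $J$, so $w\in L^1(J)$.

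For $h=\eta_{j_n}\circ\dots\circ\eta_{j_1}$, let $\Phi_h(x)$ be the sum of $\varphi$ along the orbit of $h(x)$ before its arrival at $x$. Then $w=w\circ h+\Phi_h$ almost everywhere on $J$. Average this over all $h$ of length $n$, with the weights $p_h=|h(J)|/|J|$.

By (H), $|\Phi_h'|\le C\sum_{l=1}^n\vartheta^{l-1}R_{j_l}$. By bounded distortion, the compositions with $j_l=j$ have total weight at most $C|\eta_j(J)|$. Since $\sum_jR_j|\eta_j(J)|<\infty$, the functions $\sum_hp_h\Phi_h$ are Lipschitz uniformly in $n$.

Let $w_h$ be the mean of $w$ over $h(J)$. Bounded distortion also gives
\[
\int_J\Big|\sum_hp_h(w\circ h-w_h)\Big|\le C\sum_h\int_{h(J)}|w-w_h|\longrightarrow0,
\]
because the intervals $h(J)$ shrink uniformly. So $w$ is an $L^1$ limit of uniformly Lipschitz functions, and has a Lipschitz version on $J$. For this version, $w=w\circ h+\Phi_h$ holds everywhere. At the fixed point of $h$ it gives $\Phi_h=0$.
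\end{proof}

Conversely, by Corollary~\ref{co:list}(a) and Theorem~\ref{th:pop}, each conserved polynomial has the form $c+v\circ f-v$, where $v$ is a polynomial or a multiple of $\log x$. Such a $v$ is bounded on $I$, so the Green--Kubo variance is zero. The kernel of the Green--Kubo matrix is thus the space of conserved polynomials modulo constants. This proves the rank formula and the three positivity statements.

(a) We have
\begin{equation}\label{eq:V}
V=\frac1T\sum_{n=1}^T(x_n-m)^2-(M-m)^2 .
\end{equation}
The last term has $L^2$ norm $O(1/T)$, by the fourth moment bound. So $T$ times the covariance matrix of $(M,V)$ tends to $\Sigma$, and (a) follows.

(b) Summing the logistic equation as in \cite{KMI}, and keeping the boundary term, gives
\[
V=\Big(1-\frac1r\Big)M-M^2-\frac{x_{T+1}-x_1}{rT}.
\]
Hence $V$ is a constant plus $(1-1/r-2m)(M-m)$ plus an error of $L^2$ norm $O(1/T)$. Since $T\var(M)\to\Sigma_{11}>0$, (b) follows.

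(c) Here $m=1$ and $M-1=(\log x_1-\log x_{T+1})/(rT)$, as in \cite{KMI}. Mixing gives $T^2\var(M)\to2\sigma^2/r^2$. Since $M-1=O(1/T)$ uniformly, Eq.~\eqref{eq:V} gives
\[
\cov(M,V)=\frac1{rT^2}\sum_{n=1}^T\big(\Gamma(n-1)-\Gamma(n-T-1)\big)+O(T^{-3}).
\]
The sum converges to $\sum_{\tau\ge0}\Gamma(\tau)-\sum_{\tau<0}\Gamma(\tau)$, which gives $b_\infty$. Finally, $\rho_T^2=b_T^2\var(M)/\var(V)$ and $T\var(V)\to\Sigma_{22}>0$. \qed

\end{document}
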